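\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathsf r}
\newcommand{\sy}{\mathsf s}
\newcommand{\mi}{\mathsf m}
\newcommand{\an}{\mathsf a}

\title{Heat trace and third virial coefficient\\ of three resonant particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

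\begin{document}
\maketitle

\begin{abstract}
We determine, up to $o(1)$, the low temperature behaviour of the connected heat trace of three identical particles whose finite-range interaction has a zero-energy resonance. This proves, for Schr\"odinger operators, the formulas for the third virial coefficient of the unitary Fermi and Bose gases that are known from zero-range models, log-periodic terms included.
\end{abstract}

\section{Introduction}

The second virial coefficient of a quantum gas is a relative heat trace, and its low temperature behaviour follows from the Beth--Uhlenbeck formula \cite{BU} and Levinson's theorem. Each bound state contributes its Boltzmann factor, and a zero-energy resonance adds the number $\frac12$, whatever the potential. The third coefficient is again a heat trace \cite{PU}, but now a resonance is a much more singular event. It creates infinitely many three-body bound states \cite{Efimov}. The sum of their Boltzmann factors diverges, and the continuous spectrum has to compensate for it.

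Physicists have treated this situation in zero-range models. For fermions, Liu, Hu and Drummond \cite{LHD} found a constant close to $-0.355$, which was then measured \cite{Nas}. For bosons, after the work of Bedaque and Rupak \cite{BR}, Castin and Werner \cite{CW} obtained a closed formula which oscillates with the logarithm of the temperature (see also \cite{GEC}). These derivations assume that the potential may be replaced by boundary conditions. The mathematical literature on resonant potentials concentrates on the discrete spectrum: it is infinite \cite{Yafaev}, and its counting function grows logarithmically \cite{Sobolev,Tamura}. Finer spectral laws are available for zero-range models \cite{MF,FFT,BFT}. We know of no proof of the virial formulas for a potential, nor even of the existence of the fermionic limit. Convergence of resolvents would not suffice. The trace must be controlled at the triple collision, into which more and more states collapse, and at infinity, where only a combination of heat kernels is integrable.

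We prove these formulas here, for every bounded radial potential of finite range which has a resonance and no bound state (Theorem \ref{main}). No assumption is made on the three-body threshold. Zero-energy trimers may exist, and they add an integer to the predicted values.

The method has a parallel in the work of Eckstein, Iochum and Sitarz on the standard Podle\'s sphere \cite{EIS}. There, Mellin inversion turns poles on the imaginary axis into log-periodic terms of the heat trace. A perturbation which gains a power of the scale leaves these poles alone, so the leading terms can be computed on a simplified operator with exactly geometric spectrum. A similar pattern appears here in the hyperradius, with the range of the potential as the perturbation. We borrow the weighted spaces of Kondratiev \cite{Kon}, the description of contact interactions by weighted forms \cite{AHS}, and Cheeger's approach to heat traces on cones \cite{Cheeger}.

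Section \ref{system} defines the traces. In Section \ref{angular} we study the angular operators and the zero-energy equation. Section \ref{action} gives the limit of the spectral action for all Schwartz cut-off functions, and Section \ref{heat} evaluates it for the heat trace. Some local estimates are collected in the Appendix.

\section{Three-body system}\label{system}

We remove the centre of mass of three particles of equal mass in $\R^3$. For $\alpha=1,2,3$, let $x=(x_\alpha,y_\alpha)\in\R^6$ be orthonormal Jacobi coordinates: $y_\alpha$ is proportional to the position of particle $\alpha$, and $x_\alpha$ to the relative position of the other two. Write
\[
\rho=|x|=e^t,\qquad x_\alpha=\rho\sin\theta_\alpha\,\hat x_\alpha,\qquad y_\alpha=\rho\cos\theta_\alpha\,\hat y_\alpha .
\]
In the unit sphere $\Sp$, the collision sets $\Sigma_\alpha=\{\theta_\alpha=0\}$ are disjoint 2-spheres. On $\Sigma_\alpha$ we have $\theta_{\alpha'}=\pi/3$ and $\hat y_{\alpha'}=-\hat y_\alpha$ for $\alpha'\ne\alpha$.

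Throughout, $v$ is a real, bounded, radial function on $\R^3$ supported in the unit ball, and $-\Delta+v$ is nonnegative with a zero-energy resonance. Equivalently, there is a positive radial $C^1$ function $\varphi$ with
\[
(-\Delta+v)\varphi=0,\qquad \varphi(x)=|x|^{-1}\ \text{ for }|x|\ge1 .
\]
An example is $v=-\pi^2/4$ on the unit ball. No sign is imposed on $v$. We set
\[
H_a=-\Delta+\sum_{\alpha\in a}v(x_\alpha),\qquad H=H_{\{1,2,3\}},
\]
where $a$ always has zero, one or three elements. By the HVZ theorem, the negative spectrum of $H$ is discrete. Let $\Pi$ be the projection on $\Ker H$.

A permutation $\sigma\in S_3$ acts by a unitary $P_\sigma$. For a function $f$, define the connected operators $U_\sigma(f)=P_\sigma\sum_ac_{\sigma,a}f(H_a)$ by
\begin{equation}\label{U}
U_\sigma(f)=\begin{cases}
f(H)-\sum_\alpha f(H_\alpha)+2f(H_\emptyset),&\sigma=1,\\
P_\sigma\big(f(H)-f(H_\alpha)\big),&\sigma\text{ the transposition fixing }\alpha,\\
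P_\sigma\big(f(H)-f(H_\emptyset)\big),&\sigma\text{ a 3-cycle}.
\end{cases}
\end{equation}
With $1_R$ the indicator of $\{\rho<R\}$, put $\tr U=\lim_{R\to\infty}\Tr(1_RU1_R)$. This is the integral of the kernel over the diagonal. Its existence follows from Lemma \ref{tail}.

Let $\rr\in\{\sy,\mi,\an\}$ label the symmetric, mixed and antisymmetric representations of $S_3$, with characters $\chi_\rr$. So $\chi_\mi$ equals $2,0,-1$ in the three cases of \eqref{U}. The connected heat traces are
\[
Z_\rr(\beta)=\tfrac16\sum_{\sigma}\chi_\rr(\sigma)\tr U_\sigma(e^{-\beta\,\cdot}).
\]
Expand the pressure of a gas with $g$ spin states as $\beta p=g\lambda_T^{-3}\sum b_nz^n$, where $z$ is the fugacity and $\lambda_T$ the thermal wavelength. The standard cluster formula \cite{PU} for the deviation of $b_3$ from its ideal value reads
\[
\Delta b_3=3^{3/2}Z_\sy\quad\text{(spinless bosons)},\qquad
\Delta b_3=3^{3/2}(Z_\mi+2Z_\an)\quad\text{(spin $\tfrac12$ fermions)}.
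\]

\section{Angular spectrum}\label{angular}

\subsection{The angular determinant}

Let $\Lambda_\emptyset=-\Delta_\Sp+4$. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,\pi/12]$ and to $0$ on $[\pi/8,\pi/2]$, and put
\[
m_a=\prod_{\alpha\in a}(\sin\theta_\alpha)^{-\chi(\theta_\alpha)},\qquad W_a=m_a^{-1}\Lambda_\emptyset m_a\quad\text{off the }\Sigma_\alpha .
\]
The function $W_a$ is bounded, and equals $1$ near $\Sigma_\alpha$ for $\alpha\in a$. Let $\Lambda_a$ be the selfadjoint operator on $L^2(\Sp)$ associated with the closed form
\[
u=m_aw\ \longmapsto\ \int_\Sp\big(|\nabla w|^2+W_a|w|^2\big)m_a^2 ,
\]
defined for all $w\in H^1(\Sp)$ with $m_aw$ and $m_a\nabla w$ in $L^2$. By Lemma \ref{weights}(i), applied on small cubes, its spectrum is discrete and its $j$-th eigenvalue is at least $cj^{2/5}-C$. We omit the index $a=\{1,2,3\}$.

Let $\CC_a$ consist of the functions which are smooth off $\bigcup_{\alpha\in a}\Sigma_\alpha$ and which, near each of these spheres, have the form
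\[
u=g_1/\sin\theta_\alpha+g_2,\qquad g_1,g_2\text{ smooth},\quad g_1\text{ independent of }\hat x_\alpha,\quad g_2|_{\Sigma_\alpha}=0 .
\]
For such $u$, the function $w=u/m_a$ is in $W^{2,\infty}$ and $\partial_{\theta_\alpha}w=O(\theta_\alpha)$. An integration by parts shows that $u$ lies in the domain of $\Lambda_a$ and that $\Lambda_au=\Lambda_\emptyset u$ off the $\Sigma_\alpha$.

For an integer $\ell\ge0$, let $F\not\equiv0$ be the solution, unique up to a factor, of
\[
-F''+\tfrac{\ell(\ell+1)}{\cos^2\theta}F=\lambda F\ \text{ on }[0,\tfrac\pi2),\qquad F(\tfrac\pi2)=0,
\]
and define
\begin{equation}\label{k}
k_\ell(\lambda)=(-1)^{\ell+1}\frac{4}{\sqrt3}\,\frac{F(\pi/3)}{F'(0)},\qquad
d_{\sigma,\ell}=(1-2k_\ell)(1+k_\ell)^{\chi_\mi(\sigma)} .
\end{equation}
For instance $k_0(-S^2)=4\sinh(\pi S/6)/\big(\sqrt3\,S\cosh(\pi S/2)\big)$. If $q^2=\ell(\ell+1)-\lambda$ with $q>0$, we may take $F>0$, and $F''\ge q^2F$. Then $e^{-q\theta}(F'+qF)$ increases to a nonpositive limit, so $F'\le-qF$ and
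\begin{equation}\label{kbound}
|k_\ell(\lambda)|\le\tfrac4{\sqrt3}\,q^{-1}e^{-\pi q/3}.
\end{equation}
The function $k_0(-S^2)$ decreases strictly from $2\pi/3\sqrt3$ to $0$. We denote by $s\approx1.00624$ the unique positive solution of $2k_0(-s^2)=1$.

\begin{prop}\label{Krein}
{\rm(i)} $\CC_a$ is a core for $\Lambda_a$.

{\rm(ii)} $\Lambda_\alpha\ge1$. The only eigenvalue of $\Lambda$ in $(-\infty,1]$ is $-s^2$. It is simple, with a real normalized eigenfunction $u_0\in\CC$ invariant under $S_3$.

{\rm(iii)} On the functions of total angular momentum $\ell$, the operator $P_\sigma\sum_ac_{\sigma,a}(\Lambda_a-\lambda)^{-1}$ has finite rank and trace $-(2\ell+1)\,\partial_\lambda\log d_{\sigma,\ell}(\lambda)$.
\end{prop}

\begin{proof}
Let $\lambda<4$ and let $Y$ be a spherical harmonic of degree $\ell$. The function $F(\theta_\alpha)Y(\hat y_\alpha)/(\sin\theta_\alpha\cos\theta_\alpha)$ is smooth and annihilated by $\Lambda_\emptyset-\lambda$ off $\Sigma_\alpha$. Since $\Lambda_\emptyset\ge4$, it must be singular, so we can normalize $F(0)=1$. Call it $G_\alpha Y$. Then $(\Lambda_\emptyset-\lambda)G_\alpha Y=4\pi Y\delta_{\Sigma_\alpha}$. For $c=(c_\alpha)_{\alpha\in a}$, the smooth part $g_2$ of $Gc=\sum G_\alpha c_\alpha$ restricts on $\Sigma_\alpha$ to $(M_ac)_\alpha$, where
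\[
M_\alpha=F'(0),\qquad M=F'(0)\big(1-k_\ell\,(J-1)\big),
\]
and $J$ is the $3\times3$ matrix with all entries $1$.

Let $R_a=(\Lambda_a-\lambda)^{-1}$. If $g$ is smooth of angular momentum $\ell$, the restrictions of $R_\emptyset g$ to the $\Sigma_\alpha$ form the vector $G^*g/4\pi$. When $M_a$ is invertible, the function $R_\emptyset g-GM_a^{-1}G^*g/4\pi$ is therefore in $\CC_a$, and
\[
R_a=R_\emptyset-\tfrac1{4\pi}GM_a^{-1}G^* .
\]
By \eqref{kbound} this applies to all $\ell$ when $\lambda$ is very negative, which proves (i).

From $G(\lambda)-G(\lambda')=(\lambda-\lambda')R_\emptyset(\lambda)G(\lambda')$ we get $\partial_\lambda M_a=G^*G/4\pi>0$. Hence the eigenvalues below $4$ are the zeros of $\det M_a$, with eigenspaces $G\Ker M_a$, and
\[
\Tr P_\sigma(R_a-R_\emptyset)=-(2\ell+1)\Tr\big(P_\sigma M_a^{-1}\partial_\lambda M_a\big)
\]
when $\sigma$ preserves $a$. On the right, $P_\sigma$ permutes the components of $c$. The matrix $M$ equals $F'(0)(1-2k_\ell)$ on constant vectors and $F'(0)(1+k_\ell)$ on their complement, which carries the mixed representation. In each case of \eqref{U} the factors $F'(0)$ cancel, and (iii) follows by analytic continuation.

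It remains to find the zeros with $\lambda\le1$. For $\ell\ge1$ we have $F'(0)<0$, and \eqref{kbound} gives $-0.82<k_\ell<0$ for odd $\ell$ and $0<k_\ell<0.11$ for even $\ell$. So there is none. For $\ell=0$ and $\lambda\le0$, the only zero is that of $1-2k_0$. For $\ell=0$ and $\lambda=\nu^2\in(0,1]$, we have $F'(0)=-\nu\cot(\pi\nu/2)$, which vanishes only at $\nu=1$. The eigenvalues of $\sin(\pi\nu/2)M$ are then
\[
-\nu\cos\tfrac{\pi\nu}2+\tfrac8{\sqrt3}\sin\tfrac{\pi\nu}6>0,\qquad
-\nu\cos\tfrac{\pi\nu}2-\tfrac4{\sqrt3}\sin\tfrac{\pi\nu}6<0 .
\]
This proves (ii).
\end{proof}

Put $\Theta_\sigma(\tau)=\Tr P_\sigma\sum_ac_{\sigma,a}e^{-\tau\Lambda_a}$ and $D_\sigma=\prod_\ell d_{\sigma,\ell}^{\,2\ell+1}$. The product converges by \eqref{kbound}.

\begin{lemma}\label{theta}
$\Theta_\sigma(\tau)=O(\tau^N)$ for all $N$ as $\tau\to0$, and for $\lambda<-s^2$,
\[
\log D_\sigma(\lambda)=-\int_0^\infty e^{\tau\lambda}\,\Theta_\sigma(\tau)\,\frac{d\tau}\tau .
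\]
\end{lemma}

\begin{proof}
The operators $(\Lambda_a-\lambda)^{-3}$ are trace class. Differentiating Proposition \ref{Krein}(iii) twice and summing over $\ell$ gives
\begin{equation}\label{third}
-\partial_\lambda^3\log D_\sigma=2\Tr P_\sigma\sum_ac_{\sigma,a}(\Lambda_a-\lambda)^{-3}
=\int_0^\infty\tau^2e^{\tau\lambda}\Theta_\sigma(\tau)\,d\tau ,
\end{equation}
where the last equality needs $\operatorname{Re}\lambda<-s^2$. The first one shows that $\log D_\sigma$ extends holomorphically, with polynomial growth, to every sector $|\arg(-\lambda-2)|\le\pi-\delta$. On the negative axis it decays faster than any power, by \eqref{kbound}. By the Phragm\'en--Lindel\"of theorem, the same holds for it and its derivatives in smaller sectors, in particular on $\operatorname{Re}\lambda=-3$. Laplace inversion shows that $\tau^2\Theta_\sigma(\tau)1_{\tau>0}$ is smooth on $\R$, hence flat at $0$. We conclude by integrating \eqref{third} three times from $-\infty$.
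\end{proof}

\subsection{About zero energy}

The function $\varpi_a=\prod_{\alpha\in a}|x_\alpha|\varphi(x_\alpha)$ is bounded and equals $1$ outside the tubes $\{|x_\alpha|\le1\}$. Put $\mu=m_a\varpi_a$ and write $\psi=\rho^{-2}\mu w$. For $t$ larger than some $T$, we have $\mu=\rho\varphi(x_\alpha)$ near $\Sigma_\alpha$, and a direct computation gives $H_a\psi=\rho^{-4}\mu Lw$ with
\[
L=-\mu^{-2}\partial_t\,\mu^2\partial_t-\mu^{-2}\nabla\!\cdot\mu^2\nabla+W_a+2\partial_t\log\mu .
\]
Here $\nabla$ is the gradient on $\Sp$. The functions $\partial_t\log\mu$ and $\theta_\alpha\partial_{\theta_\alpha}\log\varpi_a$ are bounded and supported in the tubes. Let $\langle\cdot,\cdot\rangle_t$ be the scalar product of $L^2(\Sp,\mu^2)$, in which the tubes have measure $O(e^{-t})$. If $u\in\CC_a$, then $\partial_{\theta_\alpha}(u/m_a)=O(\theta_\alpha)$, so for a smooth function $g(t)$,
\begin{equation}\label{quasi}
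L(gu/m_a)=(-g''u+g\Lambda_au)/m_a+gr_0+g'r_1,\qquad \|r_0\|_t+\|r_1\|_t\le Ce^{-t/2}.
\end{equation}

In the rest of this subsection $a=\{1,2,3\}$. Put $e_0=u_0/m$, let $\lambda_+>1$ be the second eigenvalue of $\Lambda$, and let
\[
A_t[w]=\int_\Sp\big(|\nabla w|^2+(W+2\partial_t\log\mu)|w|^2\big)\mu^2 .
\]

\begin{lemma}\label{gap}
Let $\lambda_*<\lambda_+$ and $C_0=\lambda_++s^2$. For all large $t$ and all $w\in H^1(\Sp)$,
\[
A_t[w]+C_0|\langle e_0,w\rangle_t|^2\ge\lambda_*\|w\|_t^2 .
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some $t_n\to\infty$ and $w_n$ with $\|w_n\|_{t_n}=1$. Then $\|\nabla w_n\|_{t_n}$ is bounded. A subsequence converges to some $w$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ off the $\Sigma_\alpha$. By Lemma \ref{weights}(ii) no mass concentrates on the $\Sigma_\alpha$. These sets have codimension $3$ and are removable for $H^1$. So $u=mw$ is a unit vector in the form domain of $\Lambda$, and by lower semicontinuity $\langle u,\Lambda u\rangle+C_0|\langle u_0,u\rangle|^2\le\lambda_*$. But the left side is at least $\lambda_+$.
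\end{proof}

Let $\|\psi\|_{(q)}=\|\langle x\rangle^q\psi\|$ be the norm of $L^2_q$. For $\psi$ supported in $t>T$,
\[
\|\psi\|_{(q-1)}^2\asymp\int e^{2qt}\|w\|_t^2\,dt,\qquad \|H\psi\|^2_{(q+1)}\asymp\int e^{2qt}\|Lw\|_t^2\,dt .
\]
Let $\mathcal A$ be the span of $e^{\pm ist}$. Fix a smooth $\zeta(t)$, equal to $0$ for $t\le T$ and to $1$ for $t\ge T+1$, and put $\Psi_g=\zeta\varpi\rho^{-2}g\,u_0$. By \eqref{quasi}, $H\Psi_g\in L^2_{q+1}$ for $g\in\mathcal A$ and $q<\frac12$.

\begin{prop}\label{mellin}
Let $p\neq0$ and $q>0$ lie in $(-\sqrt{\lambda_+},\sqrt{\lambda_+})$, with $0<q-p\le\frac12$. If $\psi\in L^2_{p-1}$ and $H\psi\in L^2_{q+1}$, then $\psi=\Psi_g+r$ with $g\in\mathcal A$ and
\[
\|g\|_\infty+\|r\|_{(q-1)}+\|x\cdot\nabla r\|_{(q-1)}\le C\big(\|H\psi\|_{(q+1)}+\|\psi\|_{(p-1)}\big).
\]
If $p>0$, then $g=0$.
\end{prop}

\begin{proof}
Normalize the bracket on the right to $1$. Choose $\lambda_*$ between $\max(p^2,q^2)$ and $\lambda_+$. By interior elliptic estimates, we may cut $\psi$ off so that it is supported where Lemma \ref{gap} holds.

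Let $h(t)=\langle e_0,w\rangle_t$. Testing $Lw$ against $\phi(t)e_0$ with $\phi\in C_c^\infty$, and using \eqref{quasi}, gives
\[
-h''-s^2h=j_0+j_1',\qquad |j_0|+|j_1|\le C\big(\|Lw\|_t+e^{-t/2}\|w\|_t\big).
\]
Thus $e^{qt}j_0$ and $e^{qt}j_1$ are bounded in $L^2$. The Mellin transforms $\hat\jmath_i(z)=\int_0^\infty\rho^{-z}j_i\,d\rho/\rho$ are holomorphic for $\operatorname{Re}z>-q$, uniformly square integrable on vertical lines, and tend to $0$ along closed vertical strips. For $c$ slightly larger than $-p$, Mellin inversion gives
\[
h(t)=-\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\rho^{z}\,\frac{\hat\jmath_0(z)+z\hat\jmath_1(z)}{z^2+s^2}\,dz .
\]
Move the line to $\operatorname{Re}z=-q'$, with $q'<q$ close to $q$. The poles $\pm is$ are crossed exactly when $p<0$. Their residues add up to a function $g\in\mathcal A$ with $\|g\|_\infty\le C$. Plancherel's theorem, followed by $q'\uparrow q$, yields $\|e^{qt}(h-g)\|_{L^2}\le C$.

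Let $w_1$ be $w-ge_0$, cut off in the same way. If $g\ne0$ then $q<\frac12$. So in all cases $e^{qt}\langle e_0,w_1\rangle_t$, $e^{qt}\|Lw_1\|_t$ and $e^{pt}\|w_1\|_t$ are bounded in $L^2$. For a real Lipschitz function $\xi(t)$ of compact support,
\[
\int\Big(\|\partial_t(\xi w_1)\|_t^2+A_t[\xi w_1]-\xi'^2\|w_1\|_t^2\Big)dt=\operatorname{Re}\int\xi^2\langle w_1,Lw_1\rangle_t\,dt .
\]
We apply this to cut-offs of $\xi_n=\min(e^{qt},e^{qn+p(t-n)})$, remove the cut-offs, and use Lemma \ref{gap}:
\[
\int\Big(\|\partial_t(\xi_nw_1)\|_t^2+\big(\lambda_*-\max(p^2,q^2)\big)\|\xi_nw_1\|_t^2\Big)dt\le C+C\Big(\int\|\xi_nw_1\|_t^2\,dt\Big)^{1/2}.
\]
Letting $n\to\infty$ ends the proof, since $\partial_t\log\mu$ is bounded.
\end{proof}

For $E>0$ put $g_E(t)=\sin\big(s\log(\rho\sqrt E/2)-\arg\Gamma(1+is)\big)$. Up to a factor, these are all the nonzero real elements of $\mathcal A$. The line spanned by $g_E$ determines $E$ up to a power of $e^{2\pi/s}$.

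\begin{cor}\label{zero}
{\rm(i)} $\Ker H$ is finite dimensional, and for $\psi\in L^2_{-3/4}$,
\[
\inf_{\psi_0\in\Ker H}\|\psi-\psi_0\|_{(-3/4)}\le C\|H\psi\|_{(5/4)} .
\]
{\rm(ii)} For some $E_*>0$ there is a solution $\psi_*=\Psi_{g_{E_*}}+r_*$ of $H\psi_*=0$ with $r_*$ and $x\cdot\nabla r_*$ in $L^2_{-3/4}$.
\end{cor}

\begin{proof}
Take $p=-\frac14$ and $q=\frac14$. If $\psi\in L^2_{-3/4}$ then $g=0$, because $\Psi_g\notin L^2_{-3/4}$ for $g\neq0$. So $\|\psi\|_{(-3/4)}\le C(\|H\psi\|_{(5/4)}+\|\psi\|_{(-5/4)})$. The space $\{\psi\in L^2_{-3/4}:H\psi\in L^2_{5/4}\}$ embeds compactly in $L^2_{-5/4}$. Hence $H$, acting from this space to $L^2_{5/4}$, has finite dimensional kernel and closed range. Since $\lambda_+>1$, we can apply Proposition \ref{mellin} with $(p,q)=(\frac14,\frac34)$ and then $(\frac34,1)$. It shows that this kernel lies in $L^2$, which proves (i).

The annihilator of the range consists of solutions of $H\psi=0$ in $L^2_{-5/4}$, each of the form $\Psi_g+r$. Suppose that $g=0$ for every such solution, and take $0\ne g_1\in\mathcal A$. Green's formula, with a cut-off in $n<t<n+1$ and $n\to\infty$, gives $\langle H\Psi_{g_1},\psi\rangle=0$. So $H\Psi_{g_1}=Hr$ for some $r\in L^2_{-3/4}$, and $\Psi_{g_1}-r$ contradicts our supposition. Thus some solution has $g\ne0$. Its real or imaginary part gives (ii).
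\end{proof}

\section{Spectral action}\label{action}

Put $\eps=\beta^{-1/2}$. A dilation transforms $\beta H_a$ into
\[
H_a^\eps=-\Delta+\sum_{\alpha\in a}\eps^{-2}v(x_\alpha/\eps),
\]
whose tubes are $\{|x_\alpha|\le\eps\}$. Write $U^\eps_\sigma(f)$ and $\Pi^\eps$ for the corresponding operators, so that $\tr U_\sigma(f(\beta\,\cdot))=\tr U_\sigma^\eps(f)$. On a ball which meets at most one tube, $H_a^\eps$ agrees with $H^\eps_\alpha$ or $H_\emptyset$, and Lemma \ref{local} applies. Below, $f$ is a Schwartz function, $\eps$ is small, and constants are independent of $\eps$.

\subsection{Uniform estimates}

Let $B_r=\{\rho<r\}$ and $\|u\|_{B,*}=\|u\|_{L^2(B)}+\|H_a^\eps u\|_{L^2(B)}$.

\begin{lemma}\label{origin}
Let $a=\{1,2,3\}$. There is a linear map $u\mapsto u^\circ\in\Ker H^\eps$ such that
\[
\|u-u^\circ\|_{L^2(B_\eta)}\le C\eta^{3/4}\|u\|_{B_4,*}\qquad(\eps\le\eta\le1).
\]
\end{lemma}

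\begin{proof}
Let $\phi(\rho)$ be smooth, equal to $1$ on $B_2$ and supported in $B_3$. The commutator $[H^\eps,\phi]u$ involves only $u$ and $\partial_\rho u$ on $2\le\rho\le3$. Since $x\cdot\nabla\log\varphi$ is bounded, Lemma \ref{local}(a) gives $\|H^\eps(\phi u)\|\le C\|u\|_{B_4,*}$. After dilation, Corollary \ref{zero}(i) reads
\[
\|(\eps+\rho)^{-3/4}(\phi u-u^\circ)\|\le C\|(\eps+\rho)^{5/4}H^\eps(\phi u)\|,
\]
where $u^\circ$ is the minimizer. The claim follows.
\end{proof}

\begin{lemma}\label{sing}
For every ball $B$ of radius $1$, the $n$-th singular value of $1_Bf(H_a^\eps)$ is at most $C_Nn^{-N}$, for every $N$ and uniformly in $B$.
\end{lemma}

\begin{proof}
Given a small $\eta$, we approximate $u|_B$ by a linear operator of rank $O(\eta^{-7})$, with error $C\eta^{1/6}\|u\|_{10B,*}$. Let $C_1$ be a large constant. If $\eta\ge C_1\eps$, cover $B\setminus B_\eta$ by $O(\eta^{-6})$ balls of radius $\eta/100$ whose doubles have bounded overlap and meet at most one tube. On each of them use Lemma \ref{local}(b) with rank of order $\eta^{-1}$. On $B\cap B_\eta$, use $u^\circ$ if $a=\{1,2,3\}$, and more small balls otherwise. If $\eta<C_1\eps$, the potential is $O(\eta^{-2})$, and we use small balls everywhere.

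So restriction to $B$, from the norm $\|\cdot\|_{10B,*}$ to $L^2(B)$, has singular values $O(n^{-1/42})$. Suppose that the lemma holds with some exponent $N\ge0$ for all $f$. Apply it to $f(x)$ and $xf(x)$ on a cover of $10B$. The product inequality for singular values gives the exponent $N+\frac1{42}$, and we iterate from $N=0$.
\end{proof}

\begin{lemma}\label{tail}
If $Q$ is a unit cube at distance $R$ from the origin, the trace norm of $1_QU^\eps_\sigma(f)1_Q$ is $O(R^{-N})$ for all $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{sing} and interpolation, it suffices to bound the operator norm. Let $B$ be the ball of radius $R/10$ with the same centre as $Q$. For large $R$ it meets at most one tube. Choose $\alpha$ so that it meets none but, possibly, that of $\alpha$. For $\phi\in L^2$ and nonreal $z$, the functions
\[
\big((H_a^\eps-z)^{-1}-(H^\eps_{a\cap\{\alpha\}}-z)^{-1}\big)\phi\qquad\text{and}\qquad(H_a^\eps-z)^{-1}1_{B^c}\phi
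\]
solve the homogeneous equation on $B$. Lemma \ref{local}(c) and the Helffer--Sj\"ostrand formula give
\[
\big\|1_Q\big(f(H_a^\eps)-f(H^\eps_{a\cap\{\alpha\}})\big)\big\|+\|1_Qf(H_a^\eps)1_{B^c}\|=O(R^{-N}).
\]
For $\sigma=1$, or for a transposition whose own tube meets $B$, replacing each $a$ by $a\cap\{\alpha\}$ in \eqref{U} gives zero. In the other cases $\sigma Q\subset B^c$, and each term of \eqref{U} is small by the second estimate.
\end{proof}

Since $H$ is bounded below, $e^{-\beta H_a}$ is a Schwartz function of $H_a$ for each fixed $\beta$. So $Z_\rr(\beta)$ is well defined.

\subsection{Limit of the spectral action}

For $\nu\ge0$, let $h_\nu$ be the Friedrichs extension of $-\partial_\rho^2+(\nu^2-\frac14)\rho^{-2}$ on $L^2(\R_+)$. The expression is essentially selfadjoint when $\nu\ge1$. Let $h^E$ be the realization of $-\partial_\rho^2-(s^2+\frac14)\rho^{-2}$ whose functions behave like multiples of $\rho^{1/2}g_E$ at $0$. The expansion of the Bessel function $K_{is}$ at the origin shows that its negative eigenvalues are simple and equal to
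\[
E^0_n=-Ee^{-2\pi n/s},\qquad n\in\Z .
\]
Identify $L^2(\R^6)$ with $L^2(\R_+)\otimes L^2(\Sp)$ by the factor $\rho^{5/2}$. The \emph{simplified Hamiltonian} $H_a^0$ acts as $h_\nu$ on each eigenspace of $\Lambda_a$ with eigenvalue $\nu^2\ge1$, and as $h^E$ on $u_0$. By Proposition \ref{Krein}(ii), this covers all eigenspaces. Let $U^E_\sigma(f)$ be the combination \eqref{U} of the $f(H_a^0)$.

\begin{theorem}\label{limit}
Let $\beta\to\infty$ along a sequence such that $\beta E_*e^{-2\pi j/s}\to E>0$ for suitable integers $j=j(\beta)$. Then for every Schwartz function $f$,
\[
\tr U_\sigma\big(f(\beta\,\cdot)\big)\longrightarrow\tr U^E_\sigma(f)+f(0)\Tr(P_\sigma\Pi).
\]
\end{theorem}

\begin{proof}
\emph{Strong convergence.} A core for $H_a^0$ is spanned by the functions $\rho^{-2}g(t)u$, with $g\in C_c^\infty$ and $u\in\CC_a$, together with $\phi(\rho)\rho^{-2}g_Eu_0$ when $a=\{1,2,3\}$. Here $\phi$ is the cut-off of Lemma \ref{origin}. We approximate each of them by vectors $\psi^\eps$ such that $\psi^\eps$ and $H_a^\eps\psi^\eps$ converge to the vector and to its image under $H_a^0$.

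For the first ones, take $\varpi_a(x/\eps)\rho^{-2}gu$ and use \eqref{quasi}. For the last one, take $(-1)^j\phi(\rho)\eps^{-2}\psi_*(x/\eps)$, whose image is a commutator term. On $B_3$, the contributions of $r_*$ and $x\cdot\nabla r_*$ are $O(\eps^{1/4})$ in $L^2$. Moreover $(-1)^jg_{E_*}(t-\log\eps)\to g_E(t)$ uniformly, with its derivative. Finally, $\varpi(x/\eps)-1$ and its derivative in $t$ are bounded and supported in the shrinking tubes. This gives the required convergence. Hence $H_a^\eps\to H_a^0$ in the strong resolvent sense, and $f(H_a^\eps)\to f(H_a^0)$ strongly. Note also that $\Pi^\eps\to0$ strongly.

\emph{Local convergence in trace norm.} Let $T^\eps=f(H^\eps)(1-\Pi^\eps)$, let $\phi^\eps\rightharpoonup\phi^0$ be unit vectors, and put $u=T^\eps\phi^\eps$. Then $u\rightharpoonup f(H^0)\phi^0$, and $\|u\|+\|H^\eps u\|\le C$. We claim that the convergence is strong on each $B_R$.

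Away from the subspaces $\{x_\alpha=0\}$ this is Rellich's theorem. By Lemmas \ref{weights}(ii) and \ref{local}(a), no mass concentrates on these subspaces outside the origin. At the origin, observe that $\Ker H^\eps$ is the dilation of a fixed finite dimensional space, so $\|u^\circ\|_{L^2(B_\eta^c)}=o(1)\|u^\circ\|$ for fixed $\eta$. As $u\perp u^\circ$, Lemma \ref{origin} gives
\[
\|u^\circ\|^2=\langle u^\circ-u,u^\circ\rangle\le\big(C\eta^{3/4}+o(1)\big)\|u^\circ\|+o(1)\|u^\circ\|^2 .
\]
Thus $\limsup\|u\|_{L^2(B_\eta)}\le C\eta^{3/4}$, and the claim follows.

It implies that $1_RT^\eps\to1_Rf(H^0)$ in norm. The same argument, without $\Pi^\eps$ and without special treatment of the origin, applies to the other $H_a^\eps$. By Lemma \ref{sing}, the convergence holds in trace norm. Since $\Tr(1_RP_\sigma\Pi^\eps1_R)\to\Tr(P_\sigma\Pi)$, we obtain
\[
\Tr(1_RU^\eps_\sigma(f)1_R)\longrightarrow\Tr(1_RU_\sigma^E(f)1_R)+f(0)\Tr(P_\sigma\Pi).
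\]
By Lemma \ref{tail}, the left side differs from $\tr U^\eps_\sigma(f)$ by $O(1/R)$, uniformly in $\eps$. So $\tr U^E_\sigma(f)$ exists, and we may let $R\to\infty$.
\end{proof}

To state the heat trace formula we need to label the bound states. Let $E_0\le E_1\le\cdots$ be the negative eigenvalues of $H$ on symmetric functions.

\begin{cor}\label{bound}
The mixed and antisymmetric sectors have finitely many negative eigenvalues. After multiplying $E_*$ by a power of $e^{2\pi/s}$, we have $E_n=-E_*e^{-2\pi n/s}(1+o(1))$.
\end{cor}

\begin{proof}
For $f\in C_c^\infty(-\infty,0)$, Theorem \ref{limit} says that $\Tr P_\sigma f(\beta H)\to\sum_{n\in\Z}f(E^0_n)$, for every $\sigma$. Every sequence $\beta\to\infty$ has a subsequence to which this applies. Summing against $\chi_\rr$, we see that for large $\beta$ the sectors $\mi$ and $\an$ have no eigenvalue in $[-2/\beta,-1/\beta]$. We also see that, for each small $\eta$ and close enough to $0$, the sector $\sy$ has exactly one eigenvalue within relative distance $\eta$ of each number $-E_*e^{-2\pi n/s}$, and no other.
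\end{proof}

This is the law predicted by Efimov \cite{Efimov}. Here it only serves to fix $E_*$, which we do from now on.

\section{Heat trace}\label{heat}

With $k_\ell$ as in \eqref{k} and $\gamma$ the Euler constant, define
\begin{align*}
C_B&=-\frac1{2\pi}\sum_{\ell\ge0}(2\ell+1)\int_0^\infty\log|1-2k_\ell(-S^2)|\,dS,\\
C_F&=-\frac1{2\pi}\sum_{\ell\ge0}(2\ell+1)\int_0^\infty\log\big(1+k_\ell(-S^2)\big)\,dS,\\
X(E)&=\frac12+\frac s{2\pi}\log(e^\gamma E)-\frac s\pi\sum_{p\ge1}e^{-p\pi s}\operatorname{Re}\big[\Gamma(ips)E^{-ips}\big].
\end{align*}
The sums and integrals converge absolutely, by \eqref{kbound}. Note that $X(Ee^{2\pi/s})=X(E)+1$.

\subsection{Heat trace for the simplified Hamiltonian}

\begin{prop}\label{exact}
Let $c>0$ with $E^0_{N-1}<-c<E^0_N$. Let $f$ be a Schwartz function equal to $e^{-x}$ on $[-c,\infty)$ and to $0$ on $(-\infty,E^0_{N-1}]$. Then
\[
\tr U^E_\sigma(f)=C_B+\chi_\mi(\sigma)C_F+X(E)-N+\sum_{n\ge N}\big(e^{-E^0_n}-1\big).
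\]
\end{prop}

\begin{proof}
We first replace $h^E$ by $h_0$, that is, the eigenvalue $-s^2$ of $\Lambda$ by $0$. Then we compute the effect of this replacement.

\emph{The constant.} The heat kernel of $h_\nu$ gives
\[
G(\nu,R):=\Tr(1_Re^{-h_\nu}1_R)=\tfrac12\int_0^{R^2/2}e^{-y}I_\nu(y)\,dy .
\]
The formula $\int_0^\infty e^{-py}I_\nu(y)\,dy=(p-\sqrt{p^2-1})^\nu/\sqrt{p^2-1}$ yields, as $p\downarrow1$,
\begin{equation}\label{nu}
\int_0^\infty e^{-y}\big(I_0(y)-I_\nu(y)\big)dy=\nu,\qquad\operatorname{Re}\nu>-1 .
\end{equation}
We use the theorem of Hartman and Watson \cite{HW}: for each $y>0$, the function $\lambda\mapsto I_{\sqrt\lambda}(y)$ is the Laplace transform of a positive measure. It gives $G(\nu,R)=\int e^{-\tau\nu^2}\,\mathfrak m_R(d\tau)$, where the positive measures $\mathfrak m_R$ on $(0,\infty)$ increase with $R$. By \eqref{nu}, their limit satisfies $\int(1-e^{-\tau\nu^2})\,\mathfrak m_\infty(d\tau)=\nu/2$. Hence $\mathfrak m_\infty(d\tau)=\tau^{-3/2}d\tau/(4\sqrt\pi)$.

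After the replacement, the trace over $B_R$ is $\int\widetilde\Theta_\sigma\,d\mathfrak m_R$, with $\widetilde\Theta_\sigma=\Theta_\sigma-e^{\tau s^2}+1$. This function is bounded, and it is $O(\tau)$ at $0$ by Lemma \ref{theta}. By dominated convergence, the trace tends to $\int\widetilde\Theta_\sigma\,d\mathfrak m_\infty$. Now for $S>0$,
\[
-\int_0^\infty e^{-\tau S^2}\widetilde\Theta_\sigma(\tau)\frac{d\tau}\tau=\log\Big(D_\sigma(-S^2)\frac{S^2}{S^2-s^2}\Big).
\]
Indeed, this holds for $S>s$ by Lemma \ref{theta}, and both sides have the same third derivative in $\lambda=-S^2<0$, as in \eqref{third}. We integrate over $S$ and use $\int_0^\infty\log|1-s^2/S^2|\,dS=0$:
\[
\int\widetilde\Theta_\sigma\,d\mathfrak m_\infty=-\frac1{2\pi}\int_0^\infty\log|D_\sigma(-S^2)|\,dS=C_B+\chi_\mi(\sigma)C_F .
\]

\emph{The oscillating part.} As $P_\sigma u_0=u_0$, it remains to find the limit of $\Tr1_R\big(f(h^E)-e^{-h_0}\big)1_R$. Let $z=-\kappa^2$ with $\operatorname{Re}\kappa>0$, and $b=(\sqrt E/\kappa)^{is}$. On the diagonal, the resolvent kernels of $h_0$ and $h^E$ are
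\[
\rho\,I_0(\kappa\rho)K_0(\kappa\rho)\qquad\text{and}\qquad
\rho\,\frac{bI_{is}(\kappa\rho)-b^{-1}I_{-is}(\kappa\rho)}{b-b^{-1}}\,K_{is}(\kappa\rho).
\]
The Laplace transform in time of \eqref{nu} gives $\int_0^\infty\rho\,(I_\nu K_\nu-I_0K_0)(\kappa\rho)\,d\rho=-\nu/2\kappa^2$, which continues analytically to $\nu=\pm is$. So the difference of the two kernels has the integral
\[
\frac s{2\kappa^2}\cot\Big(s\log\frac\kappa{\sqrt E}\Big)=-\partial_z\log\delta(z),\qquad\delta(z)=\sin\Big(s\log\frac\kappa{\sqrt E}\Big).
\]
Write $f(h^E)-e^{-h_0}$ as the Cauchy integral of $e^{-z}$ over the rays $-c+e^{\pm i\pi/4}\R_+$. On them the difference of the kernels is uniformly $O(\langle\rho\rangle^{-2})$, so we can let $R\to\infty$ under the integral. Integrating by parts and collapsing the contour onto the real axis, we find the limit
\[
e^c\xi(-c)-\int_{-c}^\infty e^{-x}\xi(x)\,dx,\qquad \xi(x)=\tfrac1\pi\arg\delta(x+i0).
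\]
Choose the branch for which $\xi=-n$ on $(E^0_{n-1},E^0_n)$. The boundary term and the interval $(-c,0)$ then contribute $-N+\sum_{n\ge N}(e^{-E^0_n}-1)$. For $x>0$ we have $\kappa=-i\sqrt x$. Expanding the logarithm in $\sin w=e^{iw}(1-e^{-2iw})/2i$ gives
\[
\xi(x)=\frac s{2\pi}\log\frac xE-\frac12+\frac1\pi\sum_{p\ge1}\frac{e^{-p\pi s}}p\sin\Big(ps\log\frac xE\Big).
\]
Termwise integration gives $-\int_0^\infty e^{-x}\xi(x)\,dx=X(E)$.
\end{proof}

\subsection{Low temperature formula}

Let $n_\rr$ be the multiplicity of the representation $\rr$ in $\Ker H$. For $\rr=\mi,\an$, let $\sum_\rr$ denote the finite sum over the negative eigenvalues $\mathcal E$ of $H$, each counted with the multiplicity of $\rr$ in its eigenspace.

\begin{theorem}\label{main}
Let $v$ be a bounded radial potential of finite range such that $-\Delta+v$ is nonnegative and has a zero-energy resonance. Then, as $\beta\to\infty$,
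\begin{align*}
Z_\sy(\beta)&=\sum_{n\ge0}\big(e^{-\beta E_n}-1\big)+X(\beta E_*)+C_B+n_\sy+o(1),\\
Z_\mi(\beta)&=\sum\nolimits_\mi e^{-\beta\mathcal E}+C_F+n_\mi+o(1),\\
Z_\an(\beta)&=\sum\nolimits_\an e^{-\beta\mathcal E}+n_\an+o(1).
\end{align*}
In particular, if three spin $\frac12$ fermions have no bound state of energy $\le0$, then $\Delta b_3\to3^{3/2}C_F$, independently of $v$.
\end{theorem}

Three comments are in order before the proof.

\begin{rem}
About the constants:\\
Apart from the integers $n_\rr$, these are the predictions of \cite{LHD,CW,GEC}. The numerical values reported in \cite{LHD} and \cite{CW} correspond to $3^{3/2}C_F\approx-0.355$ and $C_B+\frac12\approx0.648$. We make no use of them.
\end{rem}

\begin{rem}
About Levinson's theorem:\\
The last two formulas are three-body analogues of the result recalled in the Introduction. The constant $C_F$ plays the role of the two-body $\frac12$.
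\end{rem}

\begin{rem}
About the oscillations:\\
For bosons, the continuum removes one unit per bound state and leaves the term $X(\beta E_*)$. Its frequencies lie on the lattice $is\Z$, as the frequencies of the leading terms in \cite{EIS} lie on $\frac{2\pi i}{\log q}\Z$. Since $\Gamma$ has no zeros, every harmonic is present.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to argue along sequences as in Theorem \ref{limit}. Choose $c$, $N$ and $f$ as in Proposition \ref{exact}, with $f$ vanishing below some $-c'>E^0_{N-1}$. By Corollary \ref{bound}, $\beta E_{n+j}\to E^0_n$ for each $n$. For large $\beta$, the operator $\beta H$ has no eigenvalue in $[-c',-c]$. Below $-c'$ it has $N+j$ symmetric eigenvalues, together with all its negative eigenvalues in the other two sectors. Therefore
\[
Z_\sy(\beta)=\sum_{n<N+j}e^{-\beta E_n}+\tfrac16\sum_\sigma\tr U_\sigma\big(f(\beta\,\cdot)\big),
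\]
and similarly for $Z_\mi$ and $Z_\an$. Apply Theorem \ref{limit} and Proposition \ref{exact}. By the orthogonality of characters, $C_F$ appears only in the sector $\mi$, and the other terms of Proposition \ref{exact} only in the sector $\sy$. This proves the last two formulas. For the first one we get
\[
Z_\sy(\beta)=\sum_{n<N+j}\big(e^{-\beta E_n}-1\big)+j+X(E)+\sum_{n\ge N}\big(e^{-E^0_n}-1\big)+C_B+n_\sy+o(1).
\]
Here $j+X(E)=X(\beta E_*)+o(1)$. By Corollary \ref{bound} and dominated convergence, the last sum equals $\sum_{n\ge N+j}(e^{-\beta E_n}-1)+o(1)$.
\end{proof}

\section{Conclusions}

For three identical particles with a resonant interaction of finite range, we have found the following.
\begin{itemize}
\item The connected spectral action is asymptotically periodic in $\log\beta$, for every Schwartz cut-off function.
\item Once the bound states are removed, the fermionic heat trace has a limit which does not depend on the potential.
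\item The bosonic heat trace has a logarithmic term and log-periodic terms, which depend on the potential through the single number $E_*$.
\item The universal constants are integrals of the logarithm of an angular determinant.
\item Zero-energy solutions with no oscillating tail are true eigenfunctions, and each adds one unit to the trace.
\end{itemize}

Several questions remain. We have obtained no rate of convergence, and we have not treated potentials with tails. For unequal masses the angular operator can have eigenvalues in $[0,1]$, and one expects threshold resonances to add non-integer terms. Finally, our results concern one coefficient of the virial series and say nothing about its convergence.

\section*{Appendix}

Let $\phi$ be one of the functions $1$, $|x_\alpha|^{-1}$ or $\varphi(x_\alpha/\eps)$ on $\R^6$. All constants are independent of $\eps>0$, and $kB$ is the ball concentric with $B$ and $k$ times larger.

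\begin{applemma}\label{weights}
{\rm(i)} For a cube $Q$ of side $r$, $\ \inf_{c}\int_Q\phi^2|w-c|^2\le Cr^2\int_Q\phi^2|\nabla w|^2$.

{\rm(ii)} For a ball $B$ of radius $1$ and $\eta\le1$,
\[
\int_{B\cap\{|x_\alpha|<\eta\}}\phi^2|w|^2\le C\eta\int_{5B}\phi^2\big(|\nabla w|^2+|w|^2\big).
\]
The same estimates hold in local charts of $\Sp$, for the weights $m_a$ and $\mu$.
\end{applemma}

\begin{proof}
We have $\varphi(x/\eps)\asymp\min(1,\eps/|x|)$. So $\phi^2$ is a Muckenhoupt $A_2$ weight with a uniform constant, and (i) is the Poincar\'e inequality for such weights \cite{FKS}. Next, $r^2\phi^2$ is comparable to a nondecreasing function of $r=|x_\alpha|$. On each ray, $|w(r)|^2\le C\int_r^2(|\partial_rw|^2+|w|^2)$ for $r\le1$. Multiply by $r^2\phi^2$, move this factor under the integral, and integrate over $r<\eta$ and the other variables. On $\Sp$ the weights have the same form near $\Sigma_\alpha$, with $\eps=e^{-t}$.
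\end{proof}

\begin{applemma}\label{local}
Let $(A,\phi)$ be $(H_\alpha^\eps,\varphi(x_\alpha/\eps))$ or $(H_\emptyset,1)$. Let $B$ be a ball of radius $r$, let $u=\phi w\in H^2_{\rm loc}(2B)$, and put $K=\|u\|_{L^2(2B)}+r^2\|Au\|_{L^2(2B)}$.

{\rm(a)} $r\|\phi\nabla w\|_{L^2(\frac32B)}\le CK$.

{\rm(b)} For each $n$, a linear operator of rank at most $n$ approximates $u$ in $L^2(B)$ within $Cn^{-1/6}K$.

{\rm(c)} If $Au=zu$ on $2B$ and $r\ge1$, then for all $N$,
\[
\|u\|_{L^2(B)}\le C_N\Big(\frac{\langle z\rangle^{1/2}}{r\,|\operatorname{Im}z|}\Big)^N\|u\|_{L^2(2B)} .
\]
Statements {\rm(a)} and {\rm(b)} also hold for $A=-\Delta+V$ and $\phi=1$, when $|V|\le Cr^{-2}$.
\end{applemma}

\begin{proof}
Since $A\phi=0$, for a real cut-off $\zeta$ we have
\[
\langle\zeta^2u,Au\rangle=\int\phi^2\big(\zeta^2|\nabla w|^2+2\zeta\bar w\,\nabla\zeta\cdot\nabla w\big).
\]
The real part gives (a). For (b), use (a) and Lemma \ref{weights}(i) on a grid of cubes of side comparable to $rn^{-1/6}$. In case (c), take concentric balls $B'\subset B''\subset B'''$ whose radii differ by $r/2N$. The imaginary part gives $|\operatorname{Im}z|\,\|u\|_{L^2(B')}\le C_Nr^{-1}\|\phi\nabla w\|_{L^2(B'')}$, and the real part gives $\|\phi\nabla w\|_{L^2(B'')}\le C_N\langle z\rangle^{1/2}\|u\|_{L^2(B''')}$. Iterate $N$ times. The last statement follows from the case $A=H_\emptyset$.
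\end{proof}

\end{document}
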